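# Heck's theorem on knots in aspherical 3-manifolds from one diagonal surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a null-homologous essential knot in a closed 3-manifold with poly-torsion-free-abelian (PTFA) fundamental group. Heck defined concordance invariants $\rho_0,\rho_1,\dots$ of knots homotopic to $J$. She constructed $J$-characteristic knots whose invariants agree with those of $J$ through order $n$ and are dense in $\mathbb R$ at order $n+1$. We give a short proof of her theorem, for the same invariants. It needs no construction of a localization, no satellite formula and no knot signatures. A single surgery trace with diagonal intersection form gives the knots, their characteristic maps and the values of their invariants.

## 1. Introduction

Manifolds and knots are smooth and oriented.

### Heck's invariants

Let $H$ be a finitely presented group. A *group over $H$* is a group $A$ with an epimorphism $A\to H$, whose kernel we denote by $\Gamma A$. A *morphism* is a homomorphism commuting with the maps to $H$. Let $\Omega^H$ be the class of morphisms $f\colon A\to B$ such that:

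- **(Ω1)** $A$ is finitely generated and $B$ is finitely presented;
- **(Ω2)** $f(\Gamma A)$ normally generates $\Gamma B$ in $B$;
- **(Ω3)** $f$ is bijective on $H_1(-;\mathbb ZH)$ and surjective on $H_2(-;\mathbb ZH)$.

Heck also requires the two kernels to be finitely normally generated. This is automatic, since $H$ is finitely presented.

A group $X$ over $H$ is *local* if, for each $f\colon A\to B$ in $\Omega^H$, every morphism $A\to X$ factors uniquely through $f$. A *localization* of $A$ is an initial morphism $\ell\colon A\to\widehat A$ to a local group. Put
$$R^0X=\Gamma X,\qquad R^{n+1}X=\ker\big(R^nX\to H_1(R^nX;\mathbb Q)\big).$$
Heck's *rational local derived series* is $\Gamma^nA=\ell^{-1}(R^n\widehat A)$. For a closed connected 3-manifold $Y$ with $\pi_1Y$ over $H$, she sets
$$\rho_n(Y)=\rho\big(Y,\ \pi_1Y\to\pi_1Y/\Gamma^n\pi_1Y\big),$$
where $\rho$ is the Cheeger–Gromov invariant.

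Let $M$ be a closed connected 3-manifold and $G=\pi_1M$. Let $J\subset M$ be a null-homologous knot whose class $j\in G$ has infinite order. Write $E_J$ for its exterior, take a base point $p\in\partial E_J$, and regard $\pi_J=\pi_1E_J$ as a group over $G$.

For a knot $K$ homotopic to $J$, put
$$M(K)=E_K\cup-E_J .$$
The gluing matches the meridians, as oriented in $M$, and the null-homologous longitudes. Thus $M(K)$ bounds the exterior of any concordance from $J$ to $K$, and $M(J)$ is the double of $E_J$.

Base $K$ by a path along which it represents $j$. By van Kampen's theorem, killing the meridian in $\pi_1M(K)$ gives the amalgam $G*_{\mathbb Z}G$ along $\langle j\rangle$. This amalgam folds onto $G$. So $\rho_n(M(K))$ is defined both for $H=G*_{\mathbb Z}G$ and for $H=G$.

In the first case the basing is irrelevant, since changing it only alters the epimorphism by an automorphism of $H$. In the second case, concordant knots are given basings that correspond along the concordance, as in Heck's proof.

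Finally, $K$ is *$J$-characteristic* if some continuous map $\alpha\colon M\to M$ satisfies $\alpha(K)=J$ and $\alpha(M-K)\subset M-J$.

### The theorem

Let $\mathcal D\subset\mathbb R$ be the subgroup generated by the numbers
$$d_m=2-\frac4\pi\arcsin\frac1{2\sqrt m},\qquad m=1,2,\dots .$$
It is dense, because the differences $d_{m+1}-d_m$ are positive and tend to $0$.

**Theorem.**

**(A)** *Suppose that a curve $\eta\subset E_J$ bounds an embedded disc in $M$ and represents an element of $\Gamma^n\pi_J\setminus\Gamma^{n+1}\pi_J$. Then for every $d\in\mathcal D$ there is a $J$-characteristic knot $K_d$, homotopic to $J$, such that for both choices of $H$,*
$$\rho_i(M(K_d))-\rho_i(M(J))=\begin{cases}0,& i\le n,\\ d,& i>n.\end{cases}$$

**(B)** *Suppose that $G$ is PTFA. If $K$ and $L$ are concordant knots homotopic to $J$, then $\rho_i(M(K))=\rho_i(M(L))$ for all $i$ and both choices of $H$.*

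In particular, when $G$ is PTFA, the choice $H=G*_{\mathbb Z}G$ shows that the $K_d$ are pairwise non-concordant. None with $d\neq0$ is concordant to $J$.

### Previous results

The theorem contains Heck's main result [He, Theorems 1.0.4 and 5.2.18] and her invariance theorem [He, Theorems 1.0.3 and 5.1.6]. She assumes throughout that $M$ is irreducible and aspherical and that $G$ is PTFA. Her construction follows Harvey [Ha] and has six parts.

1. She constructs the localization by solving systems of equations over groups, following Levine [Le].
2. She forms a satellite of $J$ using a knot in $S^3$, and bounds the zero-surgery on that knot by a 4-manifold with fundamental group $\mathbb Z$. The resulting cobordism, Harvey's lemmas and asphericity let her compare the two series.
3. A second cobordism gives a satellite formula for $\rho$.
4. The new term in that formula is an integral of Levine–Tristram signatures, by [COT2].
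5. Those integrals are dense, by Cha and Livingston [CL].
6. The characteristic maps are constructed separately.

Versions of some of these parts can now be quoted. Cha and Orr [CO] treat the localizations of Bousfield and Vogel in general, and [CHL] contains a general satellite formula. Cha and Orr also obtain infinitely many concordance classes for amenable $G$ using a variant of the series, but they refer to Heck for the argument. Stees [Ste] studies concordance in aspherical manifolds with Milnor-type invariants rather than the $\rho_n$. I know of no proof of Heck's theorem that departs from the route above.

### What is new

The contribution is the proof, which rests on two changes.

- **The localization is unnecessary.** The same series is obtained by testing against all local groups. With this description, injectivity is immediate from the definition of "local" (§2). This removes part 1.
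- **One surgery trace replaces parts 2–6** (§3). We do $\pm1$-surgery on curves that are unknotted in $M$ and null-homotopic in $E_J$. A retraction of the trace gives both the characteristic map and the comparison of series. The intersection form is diagonal, so each signature is read off from the length of an arc on the unit circle.

The proof gives explicit values, and it shows that (A) needs neither asphericity nor the PTFA hypothesis.

For (B) we use Heck's cobordism, with one correction. She applies a theorem about PTFA groups to a group surjecting onto $H$, but $G*_{\mathbb Z}G$ is not solvable. We apply it to a subgroup instead. We also justify the passage from the series of $\pi_J$ to that of $\pi_1M(J)$, which is implicit in [He].

The surgery curves themselves are classical: they are the ones that describe twist knots [Ro]. Realizing a form by attaching handles goes back to Wall [Wa] and Cappell–Shaneson [CS]. Chang and Weinberger [CW] used it to change $\rho$-invariants in high dimensions.

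### The two $L^2$ facts we use

Both facts are also used in [He]. For a countable group $\Lambda$, let $\mathcal U\Lambda$ be the algebra of operators affiliated to its von Neumann algebra. Let $\operatorname{tr}$ be the von Neumann trace, so that $\operatorname{tr}1=1$ and $\operatorname{tr}g=0$ for $1\neq g\in\Lambda$.

**(F1)** ([CG], [Ra], [LS]; see [COT1, §5].) The invariant $\rho(Y,\phi)$ is unchanged when $\phi$ is composed with an injective homomorphism. If $W$ is a compact 4-manifold with $\partial W=Y'\sqcup-Y$, and $\phi\colon\pi_1W\to\Lambda$ is a homomorphism, then
$$\rho(Y',\phi)-\rho(Y,\phi)=\sigma_\Lambda(W)-\sigma(W).$$

Here $\sigma$ is the ordinary signature, and $\sigma_\Lambda$ is the $L^2$-signature of the intersection form on $H_2(W;\mathcal U\Lambda)$. Classes coming from $\partial W$ lie in the radical of this form. By definition, a diagonal form with entries $x_s$ has $L^2$-signature $\sum_s\operatorname{tr}\operatorname{sgn}(x_s)$.

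**(F2)** (See [COT1, Proposition 2.10 and §5].) Let $S$ be a countable PTFA group and $C_*$ a finite free $\mathbb ZS$-complex. If $C_*\otimes_{\mathbb ZS}\mathbb Z$ is acyclic, then so is $C_*\otimes_{\mathbb ZS}\mathcal US$.

Only (B) uses (F2). A short proof of (F2) is included in the appendix.

## 2. The series without the localization

Define
$$\Gamma^nA=\{a\in A:\ u(a)\in R^nX\text{ for every morphism }u\colon A\to X\text{ with }X\text{ local}\}.\tag{1}$$
This is Heck's series. Indeed, a localization $\ell$ is one of the morphisms $u$, every $u$ factors through $\ell$, and morphisms preserve $R^n$. But (1) makes sense without knowing that a localization exists, and it is all we use.

**Lemma 1.**

(a) *The $\Gamma^nA$ form a descending series of normal subgroups of $A$, starting at $\Gamma A$, with torsion-free abelian successive quotients.*

(b) *Each $f\colon A\to B$ in $\Omega^H$ induces injections $A/\Gamma^nA\to B/\Gamma^nB$.*

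*Proof.* (a) There is at least one $u$, since $H$ itself is local. The assertions hold for each series $u^{-1}(R^nX)$, and they pass to the intersection.

(b) For local $X$, the morphisms $A\to X$ are exactly the composites of $f$ with morphisms $B\to X$. Hence $\Gamma^nA=f^{-1}(\Gamma^nB)$. ∎

Let $W$ be a cobordism over $H$ from $Y$ to $Y'$, and suppose that both inclusions induce morphisms in $\Omega^H$. Then Lemma 1(b) and (F1) give
$$\rho_i(Y')-\rho_i(Y)=\sigma_\Lambda(W)-\sigma(W),\qquad\Lambda=\pi_1W/\Gamma^i\pi_1W.\tag{2}$$

To check this hypothesis, note that a $\mathbb ZH$-homology equivalence of connected finite complexes satisfies (Ω1) and (Ω3) on fundamental groups. This holds because a space and its fundamental group have the same $H_1$, and $H_2$ of the space surjects onto $H_2$ of the group.

By (1), morphisms preserve the series. For $H=G*_{\mathbb Z}G$ we also need to vary the base group.

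**Lemma 2.** *Let $A$ be over $H$ and $A'$ over $H'$. If a homomorphism $g\colon A\to A'$ covers a homomorphism $H\to H'$, then $g(\Gamma^nA)\subset\Gamma^nA'$.*

*Proof.* Let $u\colon A'\to X$ be a morphism to a local group over $H'$. The fibre product $X^*=X\times_{H'}H$ is a group over $H$ with the same kernel as $X$, and $ug$ lifts to a morphism $A\to X^*$. So it suffices to show that $X^*$ is local.

Choose a finitely generated free group $F$ and a homomorphism $F\to X$ whose composite to $H'$ is onto. For any $B$ over $H$, morphisms $B\to X^*$ correspond to morphisms $B*F\to X$ over $H'$ that extend the chosen map on $F$. It therefore suffices to show that if $f\colon B\to C$ is in $\Omega^H$, then $f*\mathrm{id}\colon B*F\to C*F$ is in $\Omega^{H'}$.

Condition (Ω1) is clear. Killing $f(\Gamma B)$ in $C*F$ leaves $H*F$, onto which $B*F$ surjects, and this gives (Ω2).

Condition (Ω3) for $f$ says that the relative chain complex of $K(B,1)\to K(C,1)$ over $\mathbb ZH$ is exact in degrees at most 2. The complex is free, so it is split exact in those degrees and remains so after tensoring with $\mathbb ZH'$. Wedging $K(F,1)$ onto both spaces does not change the relative complex. This gives (Ω3) for $f*\mathrm{id}$. ∎

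## 3. Proof of (A)

### Step 1. One handle

Fix $m\ge1$ and $\varepsilon=\pm1$. Let $D$ be a disc in the interior of a 3-ball $B$. Let $V\subset\operatorname{int}B$ be a tubular neighbourhood of $\partial D$, with $\pi_1V=\langle t\rangle$.

Thicken $D$ slightly to $D\times[0,1]$, with $\partial D\times[0,1]$ inside $V$. Divide $\partial D$ into a short arc $a$ and its complementary arc $b$. Then
$$(D\times\{0,1\})\cup(a\times[0,1])$$
is a disc, consisting of two copies of $D$ joined by a band. Its boundary $c_0$ also bounds the disc $b\times[0,1]\subset V$.

Put $m$ full twists in the band, inside a small ball in $V$. Let $c\subset V$ be the boundary of the resulting embedded disc. This curve has two properties.

- It is **unknotted in $B$**, since it bounds that disc.
- It is **null-homotopic in $V$**, since changing one crossing in each full twist turns it into $c_0$.

Attach a 2-handle to $V\times I$ along $c\times\{1\}$ with framing $\varepsilon$. The core of the handle, the trace of the crossing changes and the disc $b\times[0,1]$ form an immersed sphere $\Sigma$ with $m$ double points. These all have the same sign. Choose the handedness of the twists so that this sign is $\varepsilon$.

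Each double point loop runs up one edge of the band, along $b\times\{1\}$, and down the other edge. It therefore represents $t^{\pm1}$. A push-off of $\Sigma$ meets $\Sigma$ twice near each double point, contributing $\varepsilon(t+t^{-1})$ to the equivariant self-intersection. The zeros of the normal section contribute an integer $e$. So the equivariant self-intersection is $e+\varepsilon m(t+t^{-1})$.

At $t=1$ this must equal the framing $\varepsilon$. Hence
$$\Sigma\cdot\Sigma=\varepsilon\,q_m(t),\qquad q_m(t)=1-m(1-t)(1-t^{-1}).\tag{3}$$

Let $V'$ be the result of the surgery on $V$. Since $c$ is null-homotopic in $V$, the projection $V\times I\to V$ extends over the handle. This extension restricts to a map
$$r\colon V'\to V$$
that is the identity on the boundary, and so is onto on $H_1$. A $\pm1$-surgery on a null-homologous curve does not change integral homology, so $V'$ has the homology of a circle. Thus **$r$ is an integral homology equivalence**.

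### Step 2. The knot

Write $d=-\sum_{s=1}^k\varepsilon_sd_{m_s}$ with $\varepsilon_s=\pm1$. We may assume that $\eta$ lies in the interior of $E_J$ and that its disc misses $p$.

Take $k$ close parallel copies of this disc, with disjoint ball neighbourhoods $B_s$ missing $p$. Choose tubular neighbourhoods $V_s\subset B_s\cap\operatorname{int}E_J$ of their boundaries. Carry out Step 1 in each $B_s$, with parameters $(m_s,\varepsilon_s)$. Let $M'$ be the surgered manifold. It still contains $J$ and its tubular neighbourhood.

There are two maps $M'\to M$.

- The surgery curves are unknotted in the $B_s$ and have framings $\pm1$. So there is a diffeomorphism $h\colon M'\to M$ that is the identity outside the balls.
- The maps of Step 1, extended by the identity outside the $V_s$, give a map $r\colon M'\to M$.

Put
$$K=K_d=h(J),\qquad\alpha=r\circ h^{-1}.$$
The $V_s$ miss $J$, so $\alpha^{-1}(J)=K$ and $\alpha(K)=J$. Hence $K$ is $J$-characteristic.

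The map $\alpha$ is the identity outside the balls and sends each ball into itself. It is therefore homotopic to the identity relative to the complement of the balls. Thus $\alpha$ induces the identity on $G$, and $K$ represents $j$ when based by the constant path at $p$.

Moreover, $\alpha$ identifies the tubular neighbourhoods of $K$ and $J$, and it maps $E_K$ to $E_J$. So it preserves the meridian and the null-homologous longitude.

Now let $Y=M(J)$, and let $Y'$ be the result of the same surgeries in its first copy of $E_J$. The last two paragraphs show that $h\cup\mathrm{id}$ identifies $Y'$ with $M(K)$, and that $r\cup\mathrm{id}\colon Y'\to Y$ is then a map over $H$.

### Step 3. The trace

Let $W$ be the trace of these surgeries, a cobordism from $Y$ to $Y'$. The attaching curves are null-homotopic, so $\pi_1Y\to\pi_1W$ is an isomorphism. By Step 1, $W$ retracts to $Y$ by a map that restricts to $r\cup\mathrm{id}$ on $Y'$.

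This restriction is onto on $\pi_1$, since it is the identity outside the solid tori. Hence it satisfies (Ω2). Each $\pi_1V_s$ maps trivially to $H$, and each $V_s'\to V_s$ is an integral homology equivalence. By Mayer–Vietoris, $Y'\to Y$ is a $\mathbb ZH$-homology equivalence.

So both inclusions into $W$ induce morphisms in $\Omega^H$, and formula (2) applies.

### Step 4. The signature

Let $P=\pi_1Y=\pi_1W$ and $\Lambda=P/\Gamma^iP$. Since $Y$ is the double of $E_J$, inclusion and folding give homomorphisms $\pi_J\to P\to\pi_J$ whose composite is the identity. They cover $G\to H\to G$. By Lemma 2,
$$\eta\in\Gamma^nP\setminus\Gamma^{n+1}P .$$
Thus $\eta$ is trivial in $\Lambda$ when $i\le n$. By Lemma 1(a), it has infinite order in $\Lambda$ when $i>n$.

We have $W\simeq Y\vee S^2\vee\dots\vee S^2$, where the spheres are the pairwise disjoint $\Sigma_s$ of Step 1. Classes from $Y$ lie in the radical. By (3), the rest of the intersection form is diagonal with entries $\varepsilon_sq_{m_s}(t_s)$, where $t_s\in\Lambda$ is conjugate to $\eta^{\pm1}$. Likewise $\sigma(W)=\sum_s\varepsilon_s$. So (2) becomes
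$$\rho_i(M(K))-\rho_i(M(J))=\sum_s\varepsilon_s\big(\operatorname{tr}\operatorname{sgn}q_{m_s}(t_s)-1\big).\tag{4}$$

If $i\le n$, then $t_s=1$ and $q_{m_s}(t_s)=1$, so (4) is zero.

If $i>n$, then $\operatorname{tr}(t_s^{\,l})=0$ for all $l\neq0$. The spectral measure of the unitary $t_s$ is therefore normalized arc length on the unit circle. On the circle, $q_m(e^{\mathrm i\theta})=1-4m\sin^2(\theta/2)$. This is positive on the arc $|\theta|<2\arcsin\frac1{2\sqrt m}$ and negative off its closure. Hence
$$\operatorname{tr}\operatorname{sgn}q_m(t_s)-1=-2\Big(1-\frac2\pi\arcsin\frac1{2\sqrt m}\Big)=-d_m .$$
So (4) equals $-\sum_s\varepsilon_sd_{m_s}=d$. ∎

## 4. Proof of (B)

Let $C\subset M\times I$ be a concordance from $K$ to $L$, with exterior $E_C$. The manifold $M\times I$, the normal disc bundle of $C$, and its circle bundle $T^2\times I$ each deformation retract to either end. So Mayer–Vietoris gives
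$$H_*(E_C,E_K)=H_*(E_C,E_L)=0\tag{5}$$
with any local coefficients pulled back from $M$.

With integer coefficients, (5) shows that the longitude of $K$, carried along $T^2\times I$, becomes the longitude of $L$. Therefore
$$W=E_C\cup_{T^2\times I}-(E_J\times I)$$
is a cobordism from $M(K)$ to $M(L)$.

Killing the meridian turns each of $\pi_1E_K$, $\pi_1E_C$ and $\pi_1E_L$ into $G$. It therefore turns each of $\pi_1M(K)$, $\pi_1W$ and $\pi_1M(L)$ into $G*_{\mathbb Z}G$, and the inclusions induce isomorphisms on these quotients. This makes $W$ a cobordism over $H$ and proves (Ω2) for both ends.

By excision and (5), both inclusions are homology equivalences over $\mathbb ZH$ and over $\mathbb Z$. Hence (2) applies, and $\sigma(W)=0$.

Let $S$ be the image of $\pi_1E_C$ in $\Lambda=\pi_1W/\Gamma^i\pi_1W$. The image of $S$ in $H$ is a copy of $G$, which is PTFA. By Lemma 1(a), $S$ is PTFA as well.

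By (5) and (F2), the finite free complex $C_*(E_C,E_K;\mathcal US)$ is acyclic, and hence contractible. Extending scalars to $\mathcal U\Lambda$ and using excision gives
$$H_*(W,M(K);\mathcal U\Lambda)=0 .$$
So all of $H_2(W;\mathcal U\Lambda)$ comes from the boundary, and $\sigma_\Lambda(W)=0$. Formula (2) now gives $\rho_i(M(K))=\rho_i(M(L))$. ∎

## Appendix

The proof of the theorem is complete. We add a proof of the standard fact (F2), followed by two complements that the proof does not use.

### A.1. Proof of (F2)

This combines an argument of Strebel [Str] with a Følner count as in [El].

Lift a contraction of $C_*\otimes_{\mathbb ZS}\mathbb Z$ to $\mathbb ZS$-linear maps $s$. The chain map $\partial s+s\partial$ is null-homotopic, and in each degree it is a square matrix whose augmentation is the identity. It suffices to show that any such $k\times k$ matrix $T$ is invertible over $\mathcal US$. Equivalently, $T$ must have dense image in $\ell^2(S)^k$.

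First, $T$ is injective on $(\mathbb CS)^k$. We argue by induction on the length of the rational derived series of $S$, the case $S=1$ being clear. Let $Z$ be the last nontrivial term of this series, and view $T$ as a map of free modules over the commutative domain $\mathbb CZ$. Modulo the augmentation ideal it becomes $T$ acting on $\mathbb C[S/Z]^k$, which is injective by induction. So every finite set of its columns over $\mathbb CZ$ has a nonzero maximal minor, and $T$ is injective.

Next, let $Q$ be the orthogonal projection onto the closure of the image of $T$ in $\ell^2(S)^k$. Let $\Delta\subset S$ be the union of the supports of the entries of $T$. For finite $\Phi\subset S$, the space $T(\mathbb C[\Phi]^k)$ has dimension $k|\Phi|$, lies in $\mathbb C[\Delta\Phi]^k$, and is fixed pointwise by $Q$. Taking the ordinary trace of the compression of $Q$ to $\mathbb C[\Delta\Phi]^k$ gives
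$$k|\Phi|\le|\Delta\Phi|\operatorname{tr}Q .$$
The group $S$ is solvable, hence amenable, so $|\Delta\Phi|/|\Phi|$ can be made arbitrarily close to 1. Therefore $\operatorname{tr}Q=k$, and $Q=1$. ∎

### A.2. The localization exists

This recovers [He, Theorem 1.0.1] by the standard small object argument (compare [Bo]).

Up to isomorphism, $\Omega^H$ is a set. Given $A$ over $H$, form a group $A^+$ over $H$ by doing the following for every $f\colon B\to C$ in $\Omega^H$.

- For each morphism $B\to A$, glue a copy of $C$ to $A$ along $B$.
- For each pair of morphisms $w,w'\colon C\to A$ with $wf=w'f$, impose the relations $w(c)=w'(c)$ for $c\in C$.

Every morphism from $A$ to a local group factors uniquely through $A^+$. Iterate this construction over all countable ordinals, taking direct limits at limit stages, and let $\widehat A$ be the direct limit.

A morphism from a countable group to $\widehat A$ factors through some stage, and two factorizations of it agree at a later stage. Hence $\widehat A$ is local, and $A\to\widehat A$ is initial. The universal property makes the construction functorial. It inverts every $f\in\Omega^H$, because composition with $f$ is a bijection on morphisms to local groups. ∎

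### A.3. If $M$ is aspherical, a curve $\eta$ as in (A) exists for every $n$

Let $N=\Gamma\pi_J$, and write $N_k$ for its lower central series. We use Stallings' theorem [Sta]: a homomorphism that is bijective on $H_1$ and onto on $H_2$ induces isomorphisms on all lower central quotients.

The universal cover of $M$ is contractible, and $J$ lifts to infinitely many lines in it. By excision, $H_1(N)$ is free abelian on their meridians and $H_2(N)=0$. Hence $N/N_k\cong F/F_k$, with $F$ free on these meridians (see also [Ste, §3.1]).

Since $H_*(A;\mathbb ZG)=H_*(\Gamma A)$, Stallings' theorem also shows that each $A\to B$ in $\Omega^G$ induces $A/(\Gamma A)_k\cong B/(\Gamma B)_k$. So every group over $G$ with nilpotent kernel is local.

Take the local group $X=\pi_J/N_k$ with $k=2^{n+1}$. The lower central factors of $F$ are torsion-free, so $R^iX\subset F_{2^i}/F_k$ for $i\le n+1$. In particular, $R^{n+1}X=1$.

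Let $w$ be the balanced iterated commutator of $2^n$ distinct meridians. It lies in the $n$-th derived subgroup of $N$, and hence in $\Gamma^n\pi_J$. Its Magnus expansion has a nonzero term of degree $2^n$, so $w\neq1$ in $X$. By (1), $w\notin\Gamma^{n+1}\pi_J$.

Finally, $w$ is a product of conjugates of the meridian of $J$ and its inverse. It is therefore represented by the boundary of an embedded disc, obtained by banding meridian discs together. ∎
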